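\documentclass[11pt, reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\pr}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gb}{\mathbf{G}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\Ub}{\mathbf{U}}
\newcommand{\Vb}{\mathbf{V}}
\newcommand{\Kb}{\mathbf{K}}
\newcommand{\Mb}{\mathbf{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
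\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sq}{\mathsf{q}}

\title{Multi-time laws of polynuclear growth with general initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We compute the multi-time distribution of inhomogeneous geometric polynuclear growth with an arbitrary initial condition and with additional sources placed anywhere in space-time. The KPZ scaling limit gives a Fredholm determinant formula for the space-time distributions of the KPZ fixed point, valid for all upper semicontinuous initial data of subquadratic growth. We also obtain the multi-time law of the stationary KPZ fixed point, and the two-point distribution of the Airy sheet for two non-crossing pairs of endpoints.
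\end{abstract}
{\footnotesize \emph{Keywords}: Airy sheet, KPZ fixed point, last passage percolation, multi-time distribution}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

We study polynuclear growth, or directed last passage percolation, with two families of parameters. Given $a_1,\dots,a_M,b_1,\dots,b_N\in(0,1)$, take independent weights with
$$\pr{\omega(i,j)=k}=(1-a_ib_j)(a_ib_j)^k,\qquad k\ge0.$$
Only the products $a_ib_j$ matter, so any positive parameters with $a_ib_j<1$ can be rescaled into this range. The growth function solves
\begin{equation}\label{eq:G}
\Gb(m,n)=\max\{\Gb(m-1,n),\Gb(m,n-1)\}+\omega(m,n),
\end{equation}
with $\Gb(m,0)=-\infty$ and $\Gb(0,n)=x_n$. Here $x\in\W_N=\{x\in\Z^N:x_1\le\dots\le x_N\}$.

Johansson and Rahman \cite{JR2} found the joint law of two values of $\Gb$. In the KPZ scaling limit they obtained two-time laws for finite rank perturbations of the narrow wedge and for one-sided Brownian initial data. Limit laws at any number of times are known for the narrow wedge \cite{JR1,Liu}, for flat data \cite{Liu}, and for one-sided Brownian data \cite{Liao,LLY}. The most general result is due to Liao and Liu \cite{LL}. It covers initial data equal to $-\infty$ outside a compact set, and they leave open the extension to all data for which the KPZ fixed point stays finite. For two-sided Brownian data the two-time law is in \cite{Ra}.

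This article removes the restriction on the support, treats two-sided Brownian data at any number of times, and allows passage times with different starting points.

\paragraph{The multi-time distribution.}
A \emph{mark} is a triple of integers $(m_k,n_k,h_k)$ with $0\le n_k\le N$, labelled either as a \emph{sink} or as a \emph{source}. Take $p$ marks with $0\le m_1\le\dots\le m_p\le M$. Run \eqref{eq:G} column by column, and let the marks act in order, mark $k$ after column $m_k$.
\begin{itemize}
\item A sink tests whether $\Gb(m_k,n_k)\le h_k$.
\item A source replaces $\Gb(m_k,j)$ by $\max\{\Gb(m_k,j),h_k\}$ for every $j>n_k$.
\end{itemize}
Let $\cE$ be the event that all tests are passed. If there are only sinks, $\pr{\cE}$ is the $p$-point distribution function of $\Gb$. A source $i$ adds the constraint $h_i+L(i;k)\le h_k$ for each sink $k>i$ with $n_k>n_i$. Here $L(i;k)$ is the largest weight of an up/right path from $(m_i+1,n_i+1)$ to $(m_k,n_k)$, or $0$ if $m_i=m_k$.

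Define
$$B_n(z)=\prod_{j\le n}\Big(1-\frac{b_j}z\Big),\quad A_m(z)=\prod_{i\le m}\frac1{1-a_iz},\quad G_k=z^{-h_k}B_{n_k}A_{m_k},\quad \phi_i^y=\frac{(z/b_i)^y}{B_i}.$$
For a rational function $f$, let $Zf$ be the part of degree $\le0$ of its Laurent series at $0$, and put $Z_kf=G_k^{-1}Z(G_kf)$. Let $\ell_j(f)$ be the sum of the residues of $fB_{j-1}/z$ on the set $\{b_1,\dots,b_N\}$. Finally, let $d\mu(\theta)$ be the product over the marks of
$$\frac{d\theta_k}{2\pi\ii\,\theta_k(1-\theta_k)}\ \text{ on }|\theta_k|=\tfrac12\ \text{ (sink)},\qquad \frac{d\theta_k}{2\pi\ii\,(\theta_k-1)}\ \text{ on }|\theta_k|=2\ \text{ (source)}.$$

\begin{thm}\label{thm:1}
Let $\Sigma_k=\theta_kI+(1-\theta_k)Z_k$. For every $x\in\W_N$ and all marks,
$$\pr{\cE}=\oint D(\theta)\,d\mu(\theta),\qquad D(\theta)=\prod_{k=1}^p\theta_k^{n_k-N}\,\det\big(\ell_j(\Sigma_p\cdots\Sigma_1\phi_i^{x_i})\big)_{i,j=1}^N .$$
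\end{thm}
The case of two sinks with $m_1<m_2$ and $n_1<n_2$ is the distribution computed in \cite[Theorem 3]{JR2}. Proposition \ref{prop:fred} turns $D(\theta)$ into a Fredholm determinant.

\paragraph{Asymptotic considerations.}
Let $\cL$ be the directed landscape \cite{DOV}. The KPZ fixed point \cite{MQR} with initial data $f$ is $\sup_y\{f(y)+\cL(y,0;x,t)\}$. Our main limit result, Theorem \ref{thm:2}, expresses its distribution function at any finite set of space-time points as
$$\oint\det(I+F(\theta))\,d\mu(\theta).$$
It holds for every upper semicontinuous $f\not\equiv-\infty$ with $\limsup_{|x|\to\infty}f(x)/x^2\le0$, which is the class asked for in \cite{LL}. In fact $f(x)\le C+\gamma x^2$ suffices at times less than $3/(4\gamma)$. Sources at positive times are allowed. This gives, for example, the joint law of $\cL(o;q)$, $\cL(o;r)$ and $\cL(q';r)$ when the time of $q'$ is at least that of $q$.

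Theorem \ref{thm:3} gives the multi-time law when $f$ is a two-sided Brownian motion.

\paragraph{Passage times with no common endpoint.}
The thresholds in $\cE$ have the additive form $h_k-h_i$, so $\cE$ cannot isolate two passage times with different starting points and different endpoints. Theorem \ref{thm:4} goes past this restriction. For $x_1<x_2$ and $x_3<x_4$ it gives the joint law of
$$\cL(x_1,0;x_3,t),\qquad \cL(x_2,0;x_4,t),\qquad \cL(x_2,0;x_3,t).$$
Two crossing pairs reduce to the Airy$_2$ process by shift invariance \cite{BGW}, so the non-crossing case is the remaining two-point distribution of the Airy sheet. We know of no earlier formula for it. We do not obtain all finite-dimensional laws of $\cL$, and we do not treat times between $3/(4\gamma)$ and $1/\gamma$.

Several ideas come from earlier work. The one-step identity \eqref{eq:step} is a form of the transition formula of \cite{DW,JR2}. Encoding a constraint by a $\theta$-integral is from \cite{Jo}. The hitting kernel is that of \cite{MQR}, here at two different times, and approximation by finitely many wedges is also used in \cite{LL}. The shift argument for stationary data follows \cite{BR,FS,BFP,Ra}. For Theorem \ref{thm:4} we use the competition interface \cite{FP}, with an extra spectral parameter in the spirit of the nested Bethe ansatz.

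\section{Computations for the inhomogeneous model}

Let $\cO$ be the ring of rational functions with no pole in $0<|z|\le1$, and let $\cH=B_N^{-1}\cO$. Each $Z_k$ preserves $\cH$. We use three facts about the functionals $\ell_j$ on $\cH$.
\begin{enumerate}
\item[(L1)] $\ell_i(\phi_i^y)=1$, and $\ell_j(\phi_i^y)=0$ for $j>i$.
\item[(L2)] The common kernel of $\ell_{n+1},\dots,\ell_N$ is $B_n^{-1}\cO$. In particular $\cH/\cO\cong\mathbb{C}^N$.
\item[(L3)] If $g$ is holomorphic at $b_1,\dots,b_N$, then $\ell_j(gf)-g(b_j)\ell_j(f)$ is a fixed linear combination of $\ell_{j+1}(f),\dots,\ell_N(f)$.
\end{enumerate}
The first is a residue calculation, the second follows by counting dimensions, and the third is Newton interpolation of $g$. With $b_0=1$ we also have
\begin{equation}\label{eq:diff}
\phi_i^y-\phi_i^{y-1}=(b_{i-1}/b_i)^y\,\phi_{i-1}^y .
\end{equation}

Write $f_1\wedge\dots\wedge f_k=\det(f_i(z_j))$, regarded as a Laurent series at the origin, and $T^\wedge(f_1\wedge\dots\wedge f_k)=Tf_1\wedge\dots\wedge Tf_k$. Put
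$$\Psi(x)=\phi_1^{x_1}\wedge\dots\wedge\phi_N^{x_N}.$$
Expectations of such series are taken coefficientwise. Only finitely many outcomes contribute to each coefficient.

\subsection{The effect of a mark}
Let $Z_{n,h}f=z^hB_n^{-1}Z(z^{-h}B_nf)$.

\begin{lem}\label{lem:mark}
For $x\in\W_N$, the integral $\oint\theta^{n-N}\big(\theta+(1-\theta)Z_{n,h}\big)^\wedge\Psi(x)\,d\mu(\theta)$ equals $\ind{x_n\le h}\Psi(x)$ for a sink. For a source it equals $\Psi(x')$, where $x_i'=x_i$ for $i\le n$ and $x'_i=\max\{x_i,h\}$ for $i>n$.
\end{lem}

\begin{proof}
Abbreviate $Y=Z_{n,h}$ and split each factor of $\Psi(x)$ as $Y\phi+(1-Y)\phi$. A term in which $Y$ is chosen $r$ times carries $\theta^{n-r}$. The sink integral keeps the terms with $r\ge n$, and the source integral keeps those with $r\le n$.

The function $B_n\phi_i^y$ is a Laurent polynomial of top degree $y$ if $i\le n$, and has order $y+i-n$ at $0$ if $i\ge n$. So $Y$ fixes $\phi_i^y$ if $i\le n$ and $y\le h$. It kills $\phi_i^y$ if $i\ge n$ and $y+i-n>h$.

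If $x_n>h$, then $r<n$ in every nonzero term and $x'=x$, so both claims hold. If $x_n\le h$, the first $n$ factors are fixed by $Y$, so $r\ge n$. This proves the claim for a sink. For a source there remains
$$\bigwedge_{i\le n}\phi_i^{x_i}\wedge\bigwedge_{i>n}(1-Y)\phi_i^{x_i}.$$
The factors with $i>n$ and $x_i\ge h$ are unchanged. For $i>n$ and $y\le h$, induction on $i$ using \eqref{eq:diff} gives
$$(1-Y)\phi_i^y\in\phi_i^h+\mathrm{span}\{\phi_j^h:n<j<i\}.$$
The indices $i>n$ with $x_i<h$ form an initial segment, so by triangularity the wedge is $\Psi(x')$.
\end{proof}

\subsection{The 1-step transition}
Consider one column with parameter $a$. Thus $y_k=\max\{y_{k-1},x_k\}+\omega_k$, with $y_0=-\infty$. Put
$$A=(1-az)^{-1},\qquad \hat A_k=(1-ab_k)A,\qquad \Omega_k=\phi_1^{y_1}\wedge\dots\wedge\phi_k^{y_k}.$$
Let $V_k$ consist of the functions $Aq/B_k$ with $q$ a Laurent polynomial of top degree at most $x_{k+1}+1$, where $x_{N+1}=\infty$. Then $V_k\subset V_{k+1}$.

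\begin{lem}\label{lem:step}
Let $1\le k<N$. Let $\cF$ be an event determined by $\omega_1,\dots,\omega_k$ such that $\E[\mathbf 1_\cF\Omega_k]\in\bigwedge^kV_k$.
\begin{enumerate}
\item[(i)] If $s>x_{k+1}$, then $\E[\mathbf 1_\cF\ind{y_k\ge s}\Omega_k]\wedge A\phi_k^s=0$. For $s=x_{k+1}+1$ this expectation lies in $\bigwedge^kV_k$.
\item[(ii)] $\E[\mathbf 1_\cF\Omega_{k+1}]=\E[\mathbf 1_\cF\Omega_k]\wedge\hat A_{k+1}\phi_{k+1}^{x_{k+1}}$, and this lies in $\bigwedge^{k+1}V_{k+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y=Z_{k,s-1}$. Lemma \ref{lem:mark} with $N=n=k$ gives $\ind{y_k\ge s}\Omega_k=(1-Y^\wedge)\Omega_k$. For $f\in V_k$, the coefficients of $B_kf$ are geometric with ratio $a$ from degree $s$ onwards. So $f-Yf$ is a multiple of $A\phi_k^s$, which belongs to $V_k$ when $s=x_{k+1}+1$. This proves (i).

Averaging over $\omega_{k+1}$ turns $\phi_{k+1}^{y_{k+1}}$ into $\hat A_{k+1}\phi_{k+1}^{\max\{y_k,x_{k+1}\}}$. By \eqref{eq:diff} this is
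$$\hat A_{k+1}\Big(\phi_{k+1}^{x_{k+1}}+\sum_{s>x_{k+1}}(b_k/b_{k+1})^s\ind{y_k\ge s}\phi_k^s\Big).$$
By (i) the sum contributes nothing, and (ii) follows.
\end{proof}

Since $\E\,\Omega_1=\hat A_1\phi_1^{x_1}$, induction gives
\begin{equation}\label{eq:step}
\E\,\Psi(y)=\prod_{j=1}^N(1-ab_j)\,A^\wedge\Psi(x).
\end{equation}

\subsection{Proof of Theorem \ref{thm:1}}
Let $y$ be the final vector, after all columns and marks. Apply \eqref{eq:step} to each column and Lemma \ref{lem:mark} to each mark. Since $Z_{n_k,h_k}A_{m_k}=A_{m_k}Z_k$, we get
$$\E[\mathbf 1_\cE\Psi(y)]=\prod_{i,j}(1-a_ib_j)\oint\prod_k\theta_k^{n_k-N}\,(A_M\Sigma_p\cdots\Sigma_1)^\wedge\Psi(x)\,d\mu(\theta).$$
Apply $Z_{N,H}^\wedge$ to both sides, followed by the functional $f_1\wedge\dots\wedge f_N\mapsto\det(\ell_j(f_i))$. On the left the sum is now finite, and by (L1) it equals $\pr{\cE,\ y_N\le H}$.

For $f\in\cH$, the Laurent series of $B_Nf$ converges on $0<|z|\le1$. Hence $\ell_j(Z_{N,H}f)\to\ell_j(f)$ as $H\to\infty$. By (L3), the factor $A_M$ multiplies the determinant by $\prod_jA_M(b_j)$, which cancels the constant in front. \qed

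\section{Fredholm determinant formulas}

Suppose the poles of a rational function $g$ in the closed unit disc lie in $\{0,b_1,\dots,b_N\}$. Then $g=Zg+Eg+Pg$, where:
\begin{itemize}
\item $Eg$ is the sum of the principal parts at the $b_j$, plus the constant that makes it vanish at $0$;
\item $Pg$ is holomorphic in the closed disc and vanishes at $0$.
\end{itemize}
These are complementary projections. In terms of Fourier coefficients on the unit circle, $P$ is the projection on the indices $u\ge1$. Write $\bar P=I-P$, and define $E_k,P_k,\bar P_k$ by conjugating with $G_k$, as for $Z_k$. They preserve $\cH$, and the kernel of $E_k$ in $\cH$ is $B_{n_k}^{-1}\cO$.

Let $\cV_k$ be the space of $f\in\cH$ whose order at $0$ exceeds $h_k+n_k$. It contains the ranges of $E_k$ and $P_k$, and $Z_k$ vanishes on it. Thus
\begin{equation}\label{eq:V}
E_k=\bar P_k\quad\text{on }\cV_k.
\end{equation}
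Multiplication by $G_j/G_k$ acts on Fourier coefficients by the kernel
\begin{equation}\label{eq:U}
U_{jk}(u,v)=\frac1{2\pi\ii}\oint_{|z|=1}\frac{G_j(z)}{G_k(z)}\,z^{v-u}\,\frac{dz}z,\qquad u,v\in\Z.
\end{equation}

\subsection{Orthogonalization}
Describe the initial condition by its steps $(0,n_i,h_i)$, $-r\le i\le0$, where $0=n_{-r}<\dots<n_0<N$. This means that $x_j=h_i$ for the largest $i\le0$ with $n_i<j$. We define $G_i$, $E_i$ and so on for these triples as for marks.

Let $\Theta_k=\theta_1\cdots\theta_k$ and $\Theta_0=1$. Define diagonal matrices, indexed by $1\le k\le p$, by
\begin{equation}\label{eq:weights}
\delta_k=\Theta_k-\Theta_{k-1},\qquad \Lambda_k=\prod_{l\ge1:\ m_l<m_k}\theta_l,\qquad\Lambda_k'=\Theta_{k-1}.
\end{equation}
Define $p\times p$ block kernels, with both variables restricted to $\{1,2,\dots\}$, by
\begin{equation}\label{eq:blocks}
\Ub_{jk}=\ind{m_j>m_k}U_{jk},\quad \Vb_{jk}=\ind{j<k}U_{jk},\quad \Kb_{jk}=K^0_{jk}+\sum_{1\le i<k,\ m_i<m_j}\delta_i\,U_{ji}\bar PU_{ik},
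\end{equation}
where
\begin{equation}\label{eq:K0}
K^0_{jk}=\sum_{i=-r}^0U_{ji}\bar P\,(U_{i,i+1}P)\cdots(U_{-1,0}P)\,U_{0k}.
\end{equation}
Finally, set
\begin{equation}\label{eq:F}
F(\theta)=(\Lambda-\Ub\delta)^{-1}\,\Kb\,(\Lambda'-\delta\Vb)^{-1}\delta .
\end{equation}
Both inverses are finite Neumann series, because $\Ub$ and $\Vb$ are strictly block triangular.

\begin{prop}\label{prop:fred}
If $m_k$, $n_k$ and $h_k$ are nondecreasing for $-r\le k\le p$, then $D(\theta)=\det(I+F(\theta))$.
\end{prop}

\begin{proof}
Both sides will be Laurent polynomials in $\theta$, so we may take $\theta$ near $(1,\dots,1)$. Then $W_k=\Sigma_k\cdots\Sigma_1\,\mathrm{span}\{\phi_i^{x_i}\}$ is a complement of $\cO$ in $\cH$. Let $K_k$ be the projection onto $W_k$ along $\cO$.

\emph{The initial projection.} We claim that
\begin{equation}\label{eq:init}
K_0=I-(I-E_{-r})\cdots(I-E_0)=\sum_{i=-r}^0E_i(I-E_{i+1})\cdots(I-E_0).
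\end{equation}
This operator vanishes on $\cO$. It is the identity modulo $\cO$, since $\ker E_{-r}=\cO$. For $n'\ge n_i$, $E_i$ maps $B_{n'}^{-1}\cO$ onto the span of the $\phi_j^{h_i}$ with $n_i<j\le n'$. So each summand has range in $W_0$, and the claim follows.

\emph{One mark.} Put $\eta_k=\theta_k-1$, $S_k=I+\eta_kP_k$ and $\tilde S_k=I+\eta_k(I-E_k)$. Drop the subscript $k$ and write $K=K_{k-1}$. Since $EK=E$ and $EP=0$,
$$\Sigma K=SK+\eta E\equiv T:=(I+\eta E)(I+\eta PK)\pmod{\cO}.$$
On $\cH/\cO$ the projection $E$ has rank $N-n_k$. So the $k$-th mark multiplies $D$ by
$$d_k=\theta_k^{n_k-N}\det{}_{\cH/\cO}(T)=\det(I+\eta PK).$$
Moreover $K_k=\Sigma KT^{-1}$, with $(I+\eta E)^{-1}=\tilde S/\theta$ and $ET^{-1}=E/\theta$. In terms of $\hat K_k=\Theta_kK_k$ and $\gamma_k=\eta_k/\Theta_{k-1}$ this reads
\begin{equation}\label{eq:ric}
\hat K_k=\delta_kE_k+S_k\hat K_{k-1}(I+\gamma_kP_k\hat K_{k-1})^{-1}\tilde S_k,\qquad d_k=\det(I+\gamma_kP_k\hat K_{k-1}).
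\end{equation}

\emph{All marks.} For $0\le s<p$, define a finite rank block operator with indices $j,k>s$ by
$$F^{(s)}_{jk}=\sum_{s\le i<\min\{j,k\}}P_jS_{j-1}\cdots S_{i+1}\,C_i\,\tilde S_{i+1}\cdots\tilde S_{k-1}P_k\,\gamma_k,$$
where $C_s=\hat K_s$ and $C_i=\delta_iE_i$ for $i>s$. The first diagonal block of $I+F^{(s)}$ has determinant $d_{s+1}$. By \eqref{eq:ric} and the identity
$$K-\gamma KP(I+\gamma PKP)^{-1}PK=K(I+\gamma PK)^{-1},$$
its Schur complement is $I+F^{(s+1)}$. Hence $D=d_1\cdots d_p=\det(I+F^{(0)})$.

\emph{Rewriting the kernel.} The spaces $\cV_k$ decrease in $k$. Reading $F^{(0)}_{jk}$ from right to left, \eqref{eq:V} lets us replace every $E_i$ by $\bar P_i$, including those in \eqref{eq:init}. In particular $\tilde S_i$ becomes $S_i$.

If $i<j$ and $m_i=m_j$, then $G_j/G_i$ is a polynomial in $1/z$, so $P_j\bar P_i=0$. Let $J_{ji}=P_jP_i=P_j$ for such pairs, and $J_{ji}=0$ otherwise. Expanding the products of the $S_i$, and identifying $P_jP_k$ with $PU_{jk}P$ by conjugation, gives
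$$F^{(0)}=(I-J\eta-\Ub\eta)^{-1}\,\Kb\,(I-\eta\Vb)^{-1}\eta\,\Lambda'^{-1}.$$
On a group of indices $j$ with the same $m_j$, every column of $\Ub$ or $\Kb$ has the form $(P_jY)_j$ with $Y$ independent of $j$. Let $\vartheta_j=\Lambda'_j/\Lambda_j$. Then $\vartheta_j=1+\sum_i\eta_i\vartheta_i$, summed over $i<j$ in the group. So $(I-J\eta)^{-1}$ acts on such columns as multiplication by $\vartheta$. Since $\eta=\delta/\Lambda'$, we obtain $F^{(0)}=\Lambda'F(\theta)\Lambda'^{-1}$.

Finally, $F(\theta)$ is bounded on $\ell^2$, and on the dense subspace $(P\cO)^p$ it has finite-dimensional range. So its Fredholm determinant equals the algebraic one.
\end{proof}

\subsection{Two sources and two sinks}\label{sec:two}
In this subsection $a_i=b_j=\alpha$. Take triples numbered $1$ to $4$,
$$(0,0,h_1),\quad(0,c,h_2),\quad(m,n,h_3),\quad(m,N,h_4),$$
with $0<c<n<N$, $m\ge1$ and $h_1\le h_2\le h_3\le h_4$. Let $X=(\{1,2\}\times\Z_{\le0})\cup(\{3,4\}\times\Z_{\ge1})$. Put $\Mb(j,u;k,v)=U_{jk}(u,v)$ if $j<k$ or $m_j>m_k$, and $\Mb(j,u;k,v)=0$ otherwise. Its Fredholm minors are
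\begin{equation}\label{eq:minor}
\cD(\pi_1,\dots,\pi_s;\pi_1',\dots,\pi_s')=\sum_{l\ge0}\frac1{l!}\sum_{\pi_{s+1},\dots,\pi_{s+l}\in X}\det\big(\Mb(\pi_i;\pi'_j)\big)_{i,j=1}^{s+l},
\end{equation}
where $\pi_i'=\pi_i$ for $i>s$. Multiplying the entries by $e^{\eps(\lambda_ju-\lambda_kv)}$, with $\lambda=(1,-1,-1,1)$ and $\eps>0$ small, makes them decay exponentially on $X$. So the series converge.

\begin{prop}\label{prop:two}
The probability that $L(2;3)=h_3-h_2$, $L(1;3)\le h_3-h_1$ and $L(2;4)\le h_4-h_2$ is
$$-\cD\big((2,1);(2,1)\big)+\sum_{y\ge1}\cD\big((2,2-y),(4,y);(2,1),(4,1)\big).$$
\end{prop}

Start \eqref{eq:G} from $x_i=h_1$ for $i\le c$ and $x_i=h_2$ for $i>c$. Compare it with the solution started from $x_i+\ind{i>c}$. After a step $x\mapsto y$ the difference of the two solutions is $\ind{i>c'}$, where
$$c'=\min\{k\ge c:y_k\le x_{k+1}\}.$$
Let $(y(m),c(m))$ be the state after $m$ steps. The event in the proposition is
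\begin{equation}\label{eq:event}
\{c(m)<n,\ y_n(m)=h_3,\ y_N(m)\le h_4\}.
\end{equation}
For a parameter $w\notin\{0,\alpha\}$, put $u=\alpha/(\alpha-w)$ and
$$\chi(z)=\frac{z-w}{\alpha-w}=1+u\Big(\frac z\alpha-1\Big),\qquad f_i=\chi^{\ind{i>c}}\phi_i^{x_i},\qquad\Psi_w(x,c)=f_1\wedge\dots\wedge f_N.$$

\begin{lem}\label{lem:colour}
For $x\in\W_N$ and $1\le c\le N$, we have $\E\,\Psi_w(y,c')=(1-\alpha^2)^NA^\wedge\Psi_w(x,c)$.
\end{lem}

\begin{proof}
For $k\ge c$ let
$$M_k=\E[\ind{c'\ge k}\Omega_k],\qquad M_k'=\E[\ind{c'>k}\Omega_k],\qquad R_k=\bigwedge_{i>k}\hat A_i\chi\phi_i^{x_i}.$$
On $\{c'=k\}$ the rows above $k$ evolve on their own, with independent weights. By \eqref{eq:step} for those rows,
$$\E\,\Psi_w(y,c')=\sum_{k=c}^N(M_k-M_k')\wedge R_k,\qquad M_N'=0.$$
Starting from $M_c\in\bigwedge^cV_c$, Lemma \ref{lem:step} shows inductively that
$$M_k'\wedge A\phi_k^{x_{k+1}+1}=0\quad\text{and}\quad M_{k+1}=M_k'\wedge\hat A_{k+1}\phi_{k+1}^{x_{k+1}}.$$
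By \eqref{eq:diff}, $(\chi-1)\phi_{k+1}^{x_{k+1}}=u\phi_k^{x_{k+1}+1}$. Therefore $M_k'\wedge R_k=M_{k+1}\wedge R_{k+1}$, and the sum telescopes to $M_c\wedge R_c$.
\end{proof}

Define a rational function of $w$ by
$$\Phi_m(x,c;w)=\det\Big(\ell_j\big((Z_3+E_3\,\chi Z_4\chi^{-1})f_i\big)\Big)_{i,j=1}^N .$$
Here $m$ enters through $G_3$ and $G_4$.

\begin{lem}\label{lem:res}
For $x\in\W_N$ and $1\le c\le N$,
$$\operatorname*{Res}_{w=\alpha}\frac{\Phi_0(x,c;w)}w=\ind{c<n,\ x_n=h_3,\ x_N\le h_4}.$$
\end{lem}

\begin{proof}
By (L2), (L3) and column operations, we may take the $(i,j)$ entry to be $\ell_j(Z_3f_i)$ for $j\le n$ and $\ell_j(Z_4(f_i/\chi))$ for $j>n$. Call these the left and right parts. As $w\to\alpha$ we have $u\to\infty$, and the entries behave as follows.
\begin{itemize}
\item In a row $i>c$, the left part is $O(u)$ and the right part is constant.
\item In a row $i\le c$, the left part is constant and the right part is $O(1/u)$.
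\end{itemize}
Hence $\Phi_0=O(u^{n-c})$, and there is no pole if $c\ge n$.

Let $c<n$. If $x_N>h_4$, then row $N$ vanishes. Otherwise $q_i=G_4\phi_i^{x_i}$ is a polynomial in $1/z$ with a zero of order $N-i$ at $\alpha$, and
\begin{equation}\label{eq:Zchi}
Z(q_i/\chi)=\big(q_i(z)-q_i(w)z/w\big)/\chi(z).
\end{equation}
So the right part of a row $i\le c$ is $-q_i(w)\rho$, where $\rho_j=\ell_j\big(z/(w\chi G_4)\big)=O(u^{N-n-1})$ and $q_i(w)=O(u^{c-N})$.

This is a rank one perturbation of the matrix in which those right parts are zero. Each term that it adds to the determinant takes $n-c+1$ left entries from rows $i>c$. Such a term is $O(u^{(c-N)+(N-n-1)+(n-c+1)})=O(1)$, so it has no pole.

By (L1), the unperturbed determinant is $\pi(u)=\det(\ell_j(Z_3f_i))_{i,j\le n}$, a polynomial in $u$. Lemma \ref{lem:mark} gives $\pi(0)=\ind{x_n\le h_3}$. At $u=1$ we have $\chi\phi_i^y=\phi_i^{y+1}$, so $\pi(1)=\ind{x_n+1\le h_3}$. The other poles of $\pi(u)\,dw/w$ are at $w=\infty$ and $w=0$, so its residue at $\alpha$ is $\pi(0)-\pi(1)$.
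\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Lemma \ref{lem:colour} and (L3) give $\E\,\Phi_0(y(m),c(m);w)=\Phi_m(x,c;w)$, where the expectation is a finite sum. So the probability of \eqref{eq:event} is the residue of $\Phi_m/w$ at $\alpha$.

Put $\sigma_k=z/G_k$, $\eps_4(f)=(ZG_4f)(w)/w$ and $\eps_2(f)=(EG_2f)(w)/w$. As in \eqref{eq:Zchi},
$$\chi Z_4\chi^{-1}=Z_4-\sigma_4\otimes\eps_4,\qquad\chi E_2\chi^{-1}=E_2-\sigma_2\otimes\eps_2 .$$
For $|w|>1$, $\chi$ is a unit of $\cO$. The argument for \eqref{eq:init} then shows that $E_1+(I-E_1)\chi E_2\chi^{-1}$ projects onto $\mathrm{span}\{f_i\}$ along $\cO$. Also $Z_4=I-P_4$ on $\cH$. Therefore $\Phi_m=\Phi[\eps_4,\eps_2]$, for all $w$ by rationality, where
$$\Phi[\eps,\eps']=\det\big(I-(R+g_4\otimes\eps)(K-g_2\otimes\eps')\big),$$
$$R=P_3+E_3P_4,\quad K=E_1+(I-E_1)E_2,\quad g_4=E_3\sigma_4,\quad g_2=(I-E_1)\sigma_2\in\cO.$$
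This determinant is affine in each of $\eps$ and $\eps'$, and it can be computed on a fixed finite-dimensional subspace of $\cV_3$. Let $\hat\eps_k(f)=G_k(w)f(w)/w$ and $\eps_4^+(f)=(PG_4f)(w)/w$, so that $\eps_4=\hat\eps_4-\eps_4^+$. We make three changes that do not affect the residue.

First, replace $\eps_2$ by $\hat\eps_2$. Their difference and $\eps_4$ are holomorphic at $w=\alpha$.

Second, replace $\eps_4$ by $-\eps_4^+$. Let $\psi=\hat\eps_4K-\hat\eps_4(g_2)\hat\eps_2$. The change in $\Phi$ is a linear combination, with constant coefficients, of terms $\psi(f)$ and
$$\psi(f)\hat\eps_2(f')-\psi(f')\hat\eps_2(f)=w^{-2}\Big(G_2G_4\big[(Kf-f)f'-(Kf'-f')f\big]\Big)(w).$$
These are holomorphic at $\alpha$, because $G_4\cH\subset\cO$, $(K-I)\cH\subset\cO$ and $g_2\in\cO$.

Third, discard the terms that do not involve $\hat\eps_2$, which are also holomorphic at $\alpha$.

For $f\in\cV_3$ we have $G_2f=O(z^2)$ at $0$. So $\alpha$ is now the only pole in the unit disc, and we may integrate over $|w|=1$. Let $e_{k,y}(f)$ be the $y$-th Fourier coefficient of $G_kf$. Then $\hat\eps_2=\sum_yw^{y-1}e_{2,y}$ and $\eps_4^+=\sum_{y\ge1}w^{y-1}e_{4,y}$. The residue is therefore
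\begin{equation}\label{eq:deriv}
\partial_{s'}\Phi[0,s'e_{2,1}]-\sum_{y\ge1}\partial_s\partial_{s'}\Phi[se_{4,y},s'e_{2,2-y}].
\end{equation}
By \eqref{eq:V},
$$\Phi[se_{4,y},s'e_{2,y'}]=\det\big(I-(\Pi_3+\Pi_4-\Pi_3\Pi_4)(\Pi_1+\Pi_2-\Pi_1\Pi_2)\big),$$
where $\Pi_1=\bar P_1$, $\Pi_2=\bar P_2-s'\sigma_2\otimes e_{2,y'}$, $\Pi_3=P_3$ and $\Pi_4=P_4+s\sigma_4\otimes e_{4,y}$.

Let $\Pi$ be the block diagonal operator with blocks $G_k\Pi_kG_k^{-1}$. The last determinant equals $\det(I+\Mb\Pi)$: the two diagonal $2\times2$ blocks of $I+\Mb\Pi$ are unipotent, and eliminating them gives the expression above. At $s=s'=0$, $\Pi$ is the indicator of $X$. The perturbations are $s$ times the matrix unit at $((4,1),(4,y))$ and $-s'$ times the matrix unit at $((2,1),(2,y'))$. Differentiating the Fredholm series turns \eqref{eq:deriv} into the stated minors.
\end{proof}

\section{Asymptotics and scaling limits}

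\subsection{The KPZ fixed point with general initial data}

\subsubsection{Statement of the limit theorem}
Define
$$\G(z\,|\,t,x,\xi)=\exp\Big\{\frac t3z^3-xz^2-\xi z\Big\},\qquad\cS(t,x,\xi)=\frac1{2\pi\ii}\int_{\Re z=d}\G(z\,|\,t,x,\xi)\,dz,$$
where $d$ is any real number with $td>x$. For $t>0$,
$$\cS(t,x,\xi)=\cS(-t,x,-\xi)=t^{-1/3}e^{-2x^3/(3t^2)-x\xi/t}\,\mathrm{Ai}\big(t^{-1/3}(\xi+x^2/t)\big).$$
For $t=0$ and $x<0$, $\cS$ is the Gaussian density of variance $2|x|$. Taking absolute values in the integral gives
\begin{equation}\label{eq:Sbound}
|\cS(t,x,\xi)|\le(4\pi(td-x))^{-1/2}\,\G(d\,|\,t,x,\xi).
\end{equation}

Take marks $(x_k,t_k,\xi_k)$, $1\le k\le p$, each a sink or a source. The points $(x_k,t_k)$ are distinct, have $t_k>0$, and are ordered first by $t$ and then by $x$. Put
$$U_{jk}(u,v)=\cS(t_j-t_k,\ x_j-x_k,\ \xi_j-\xi_k+u-v),$$
and let $P$ and $\bar P$ be the indicators of $(0,\infty)$ and $(-\infty,0]$.

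Let $W$ be a two-sided Brownian motion with variance $2|x|$ and $W(0)=y$. Given $f:\R\to[-\infty,\infty)$, set
$$\tau_+=\inf\{x\ge0:W(x)\le f(x)\},\qquad\tau_-=\sup\{x\le0:W(x)\le f(x)\}.$$
For given $j,k$ and $u,v>0$, let
\begin{align*}
\sa(x,y)&=\cS(t_j,x_j-x,\xi_j+u-y),&\sa^f(y)&=\E_y[\sa(\tau_-,W(\tau_-));\ \tau_->-\infty],\\
\sfb(x,y)&=\cS(t_k,x-x_k,\xi_k+v-y),&\sfb^f(y)&=\E_y[\sfb(\tau_+,W(\tau_+));\ \tau_+<\infty],
\end{align*}
and
\begin{equation}\label{eq:Kf}
K^f_{jk}(u,v)=\int_\R\big[\sa^f(y)\,\sfb(0,y)+\sa(0,y)\,\sfb^f(y)-\sa^f(y)\,\sfb^f(y)\big]\,dy.
\end{equation}
Define the kernel $F(\theta)$ on $\{1,\dots,p\}\times(0,\infty)$ by \eqref{eq:weights}, \eqref{eq:blocks} and \eqref{eq:F}, with $t$ in place of $m$ and $K^f$ in place of $K^0$. The height function with sources is
$$\Hb(x,t)=\max\Big\{\sup_y\,[f(y)+\cL(y,0;x,t)],\ \max_{\text{sources }i:\ t_i<t}[\xi_i+\cL(x_i,t_i;x,t)]\Big\}.$$

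\begin{thm}\label{thm:2}
Let $f\not\equiv-\infty$ be upper semicontinuous, with $f(x)\le C_0+\gamma x^2$ for some $C_0$ and some $0<\gamma<3/(4t_p)$. Then all integrals defining $F(\theta)$ converge absolutely, as does its Fredholm series, and
$$\pr{\Hb(x_k,t_k)\le\xi_k\text{ for every sink }k}=\oint\det(I+F(\theta))\,d\mu(\theta).$$
\end{thm}

\subsubsection{Preparation for the proof}
Let $a_i=b_j=\alpha$, and put
$$\kappa_1=\frac\alpha{1-\alpha},\quad\kappa_2=\frac\alpha{(1-\alpha)^2},\quad\kappa_3=\frac{\alpha(1+\alpha)}{(1-\alpha)^3},\quad\nu=(\kappa_3T)^{1/3}.$$
To $(x,t,\xi)$ associate the triple
\begin{equation}\label{eq:scaling}
m=\lfloor tT\rfloor,\qquad n=m+\lfloor2x\nu^2/\kappa_2\rfloor,\qquad h=\lfloor\kappa_1(m+n)+\xi\nu\rfloor.
\end{equation}
We use the following theorem of Dauvergne and Vir\'ag \cite[Theorem 1.7]{DV}. Let $L$ be the passage time between the lattice points associated with $(x,s)$ and $(y,t)$, and let $\Delta m,\Delta n$ be their coordinate differences. As $T\to\infty$,
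\begin{equation}\label{eq:DV}
\nu^{-1}\big(L-\kappa_1(\Delta m+\Delta n)\big)\to\cL(x,s;y,t)
\end{equation}
in law, uniformly on compact subsets of $\{s<t\}$. The limit is continuous, and its one-point laws are affine images of the GUE Tracy--Widom law.

Normalize $G_k(1)=1$, which only conjugates the block kernels. Rescale \eqref{eq:U} as
$$U^T_{jk}(u,v)=\nu\,U_{jk}(\lceil\nu u\rceil,\lceil\nu v\rceil).$$

\begin{lem}\label{lem:conv}
Suppose $t_j\ne t_k$, or $t_j=t_k$ and $x_j<x_k$. Then $U^T_{jk}$ converges pointwise to the continuum kernel $U_{jk}$. For large $T$ we have $|U^T_{jk}(u,v)|\le C_de^{-d(u-v)}$, locally uniformly in the $\xi$'s, in each of these cases:
\begin{itemize}
\item $t_j>t_k$ and $d$ is large and positive;
\item $t_j<t_k$ and $d$ is large and negative;
\item $t_j=t_k$ and $d$ is arbitrary.
\end{itemize}
\end{lem}

\begin{proof}
Let $g=G_j/G_k$, and write $\Delta$ for differences between $j$ and $k$. Integrate over $z=e^{\zeta/\nu}$ with $\zeta=d+\ii\sigma$ and $|\sigma|\le\pi\nu$. For bounded $\zeta$,
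$$\log g=\big(\kappa_1(\Delta m+\Delta n)-\Delta h\big)\frac\zeta\nu-\kappa_2(\Delta n-\Delta m)\frac{\zeta^2}{2\nu^2}+\kappa_3(\Delta m+\Delta n)\frac{\zeta^3}{6\nu^3}+o(1).$$
So $g\to\G(\zeta\,|\,\Delta t,\Delta x,\Delta\xi)$.

Put $\psi=4\sin^2(\sigma/2\nu)$ and $k_\pm=\rho_\pm/(1-\rho_\pm)^2$, where $\rho_\pm=\alpha e^{\pm d/\nu}$. Then
$$\log\frac{|g(z)|}{g(|z|)}=\frac{\Delta n-\Delta m}2\log(1+k_-\psi)+\frac{\Delta m}2\log\frac{1+k_-\psi}{1+k_+\psi}.$$
If $d\,\Delta t>0$, this is at most $(C|\Delta x|-c\,d\,\Delta t+o(1))\nu^2\psi$, with $c,C>0$ depending only on $\alpha$. If $\Delta t=0$ and $\Delta x<0$, it is at most $-c|\Delta x|\nu^2\psi$. Since $\nu^2\psi\ge4\sigma^2/\pi^2$, in each case $|g(z)|\le Ce^{-c'\sigma^2}$. The bound follows, and dominated convergence gives the limit.
\end{proof}

Call a family of kernels on $u,v>0$ \emph{rapid} if, for every $D$, it is eventually bounded by $C_De^{-D(u+v)}$. Lemma \ref{lem:conv} has two consequences.
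\begin{itemize}
\item The terms in \eqref{eq:blocks} and \eqref{eq:K0} that contain $\bar P$ are rapid. To see this, choose the exponents $|d|$ to increase towards the factor $\bar P$. Every integration variable then carries a decaying exponential.
\item Multiplying by $\Ub$ on the left, or by $\Vb$ on the right, preserves rapidity.
\end{itemize}
These bounds also dominate the integrands, so pointwise convergence passes through the compositions. By Hadamard's inequality, if rapid kernels converge pointwise then so do their Fredholm series, uniformly for $\theta$ on our contours.

\subsubsection{Proof of the theorem}

\paragraph{Finitely many wedges.}
Suppose $f$ is finite only at $x_{-r}<\dots<x_0$, and put $t_i=0$ and $\xi_i=f(x_i)$ for $i\le0$. Apply \eqref{eq:scaling} and translate the first triple to the origin. For large $T$ the sequences $m_k,n_k,h_k$ are nondecreasing, so Proposition \ref{prop:fred} applies. A constraint between a source and a sink at the same time holds automatically. By \eqref{eq:DV}, $\pr{\cE}$ converges to the probability in the theorem. By the preceding estimates the formula holds with the continuum version of \eqref{eq:K0}. It remains to identify this kernel with \eqref{eq:Kf}.

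By Fubini's theorem, $\cS(t,x,\cdot)*\cS(0,-s,\cdot)=\cS(t,x-s,\cdot)$ for $s>0$. So $\sfb(x,W(x))$ is a martingale as $x$ increases, and $\sa(x,W(x))$ is one as $x$ decreases.

Fix $R>\max_{i\le0}|x_i|$ and give $W(0)$ Lebesgue measure. The resulting measure on paths is invariant under shifts of $x$. The $i$-th term of \eqref{eq:K0} is the integral of $\sa(-R,W(-R))\,\sfb(R,W(R))$ over the event that $x_i$ is the last point at which $W\le f$. It converges absolutely, because $\sa(-R,y)$ and $\sfb(R,y)$ are $O(e^{Dy})$ for large $D$.

Summing over $i$ gives the integral over $\{\tau_->-\infty\}\cup\{\tau_+<\infty\}$. Now use inclusion--exclusion, the independence of the two halves of $W$ given $W(0)$, and optional stopping. The result is \eqref{eq:Kf}.

\paragraph{A uniform bound.}
Let $\bar f(x)=C_0+\gamma x^2$ and $t=t_k$. For $x\ge0$ and $y\le\bar f(x)$, apply \eqref{eq:Sbound} with $d=3x/(2t)+D$, where $D$ is large. This gives
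$$|\sfb(x,y)|\le\exp\Big\{-\frac3{2t^2}\Big(\frac34-\gamma t\Big)x^3+C_D(1+x^2)-Dv-D(\bar f(x)-y)\Big\}.$$
The cubic coefficient is negative. Hence, on this region,
$$|\sfb(x,y)|\le C'_D\,e^{-Dv}e^{\lambda y-\lambda^2x}\qquad\text{for }\lambda\in\{0,D,-D\}.$$
Optional stopping for the positive martingales $e^{\pm DW(x)-D^2x}$ yields $|\sfb^f(y)|\le C'_De^{-Dv-D|y|}$. By symmetry, $|\sa^f(y)|\le C'_De^{-Du-D|y|}$.

Also $|\sa(0,y)|\le Ce^{-D'(u-y)}$ and $|\sfb(0,y)|\le Ce^{-D'(v-y)}$ for large $D'$. Taking $D=2D'$, the integrand of \eqref{eq:Kf} is at most $Ce^{-D'(u+v+|y|)}$, uniformly over all $f\le\bar f$. In particular these kernels form a rapid family.

\paragraph{General data.}
Choose a countable set $Q\subset\{f>-\infty\}$ such that, on each of $[0,\infty)$ and $(-\infty,0]$, the graph of $f$ over $Q$ is dense in the finite part of the graph of $f$. Let $f_n$ equal $f$ on the first $n$ points of $Q$, and $-\infty$ elsewhere. By continuity of $\cL$, the height functions of $f_n$ increase to that of $f$. So the probabilities converge.

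Write $W=y+W_0$ and fix $W_0$. The hitting time $\tau_+(y)$ of $f$ is nondecreasing in $y$. The hitting times of $f_n$ decrease to a limit $\tau'(y)$. If $y'>y$ and $y'+W_0(x)\le f(x)$ at some $x\ge0$, then $y+W_0\le f$ at points of $Q\cap[0,\infty)$ arbitrarily near $x$. Thus
$$\tau_+(y)\le\tau'(y)\le\tau_+(y')\qquad\text{for all }y'>y.$$
So $\tau'(y)=\tau_+(y)$ for all but countably many $y$.

The function $\sfb$ is continuous, and bounded on $\{x\ge0,\ y\le\bar f(x)\}$. By Fubini's theorem and bounded convergence, $\sfb^{f_n}(y)\to\sfb^f(y)$ for almost every $y$. The same holds for $\sa$. The uniform bound now gives $K^{f_n}\to K^f$ and convergence of the Fredholm determinants. \qed

\subsection{The KPZ fixed point started from two-sided Brownian motion}
Let all marks be sinks. The kernel is polynomial in $\theta_p$, so the $\theta_p$-integral sets $\theta_p=0$. We make this substitution, and $d\mu$ now refers to $\theta_1,\dots,\theta_{p-1}$.

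Let the index $0$ denote the triple $(0,0,0)$, and put $\delta_0=1$. Let $F$ be the kernel \eqref{eq:F} of the narrow wedge, for which $K^0_{jk}=U_{j0}\bar PU_{0k}$. Define a column vector $\mathsf r$ and a row vector $\mathsf s$ by
$$\mathsf r_j(u)=\sum_{i\ge0:\ t_i<t_j}\delta_i\int_{-\infty}^0U_{ji}(u,y)\,dy,\qquad\mathsf s_k(v)=\sum_{0\le i<k}\delta_i\int_{-\infty}^0U_{ik}(y,v)\,dy.$$
Put
$$\sfp=\mathbf 1-(\Lambda-\Ub\delta)^{-1}\mathsf r,\qquad\sq=\big(\mathbf 1-\mathsf s(\Lambda'-\delta\Vb)^{-1}\big)\delta,$$
$$\mathcal R=\sum_{k=1}^p\Big(-\delta_k\xi_k+\int_0^\infty(\sfp_k\sq_k-\delta_k)\,du\Big),$$
$$\mathcal I(\xi)=\oint\Big[(1+\mathcal R)\det(I+F)-\det\big(I+F+(F\sfp)\otimes\sq\big)\Big]\,d\mu(\theta).$$

\begin{thm}\label{thm:3}
Let $f$ be a two-sided Brownian motion with variance $2|x|$ and $f(0)=0$, independent of $\cL$. Then
$$\pr{\Hb(x_k,t_k)\le\xi_k,\ 1\le k\le p}=\frac d{dy}\Big|_{y=0+}\mathcal I(\xi_1+y,\dots,\xi_p+y).$$
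\end{thm}

\begin{proof}
Fix $\lambda>0$. Add a column $0$ and a row $0$ to the homogeneous model, with $a_0=b_0=\beta=e^{-\lambda/\nu}$. Start from the single step $(-1,-1,1)$, and use the sinks \eqref{eq:scaling}.

\emph{The kernel.} Proposition \ref{prop:fred} applies after a translation. The kernels $U_{jk}$ for $j,k\ge1$ are unchanged. The initial kernel is $U_{j0}\,\rho\bar P\rho^{-1}U_{0k}$, where $\rho(z)=(z-\beta)/(1-\beta z)$. From
$$\frac{\rho(z)}{\rho(\zeta)}-1=\frac{(1-\beta^2)(z-\zeta)}{(1-\beta z)(\zeta-\beta)}$$
we get $\rho\bar P\rho^{-1}=\bar P+(1-\beta^2)\,Pe\otimes Pe$, with $e(u)=\beta^{u-1}$.

So $F$ is perturbed by $(1-\beta^2)\,\sfp^\lambda\otimes\sq^\lambda$, where
$$\sfp^\lambda=(\Lambda-\Ub\delta)^{-1}(U_{j0}Pe)_j,\qquad\sq^\lambda=(ePU_{0k})_k(\Lambda'-\delta\Vb)^{-1}\delta.$$
Put $g_j=G_j(1/\beta)$ and $g'_k=1/G_k(\beta)$. Then $g_iU_{ji}e=g_je$ and $g'_i\,eU_{ik}=g'_ke$. Also $\Lambda_j=\sum_{i\ge0:\,t_i<t_j}\delta_i$ and $\Lambda_k'=\sum_{0\le i<k}\delta_i$. Substituting $P=I-\bar P$ gives
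\begin{align*}
\sfp^\lambda&=(g_je)_j-(\Lambda-\Ub\delta)^{-1}\mathsf r^\lambda,&\mathsf r_j^\lambda&=\sum_{i\ge0:\ t_i<t_j}\delta_ig_i\,U_{ji}\bar Pe,\\
\sq^\lambda&=\big((g'_ke)_k-\mathsf s^\lambda(\Lambda'-\delta\Vb)^{-1}\big)\delta,&\mathsf s^\lambda_k&=\sum_{0\le i<k}\delta_ig'_i\,e\bar PU_{ik}.
\end{align*}
By Lemma \ref{lem:conv}, the rescaled $\mathsf r^\lambda$ and $\mathsf s^\lambda$ converge and decay faster than any exponential. Hence the determinant converges to $\det(I+F+2\lambda\,\sfp^\lambda\otimes\sq^\lambda)$. In the limit, $e(u)=e^{-\lambda u}$, $g_j=\G(\lambda\,|\,t_j,x_j,\xi_j)$ and $g_k'=1/\G(-\lambda\,|\,t_k,x_k,\xi_k)$.

\emph{The probability.} Let $\Hb^\lambda$ be the KPZ fixed point started from $f(x)-2\lambda|x|$. We claim that the rescaled values of $\Gb$ at the sinks converge in law to $\Hb^\lambda(x_k,t_k)+\eps_\lambda$, where $\eps_\lambda$ is an independent exponential variable of rate $2\lambda$.

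The corner weight gives $\eps_\lambda$. By Donsker's theorem, the centred sums of weights along the two boundaries converge to $f(x)-2\lambda|x|$. With \eqref{eq:DV}, this proves the corresponding convergence for paths that leave the boundary at a rescaled position $|x|\le R$.

To control the other paths, couple with the model of parameter $\lambda/2$ so that all its boundary weights are larger. At distance $R$ the rescaled boundary sums of the two models differ by a variable of mean $\lambda R+o(1)$ and variance $O(R)$. This difference increases with the distance. So, with probability $1-O(1/R)$, every path leaving beyond $R$ has rescaled weight at most that of $\Gb$ in the $\lambda/2$ model minus $\lambda R/2$.

The latter value of $\Gb$ is tight from above, because for $p=1$ the limiting determinant tends to $1$ as $\xi_1\to\infty$. The restricted maximum is tight from below by \eqref{eq:DV}. Letting $R\to\infty$ proves the claim. Therefore
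\begin{equation}\label{eq:shift}
\int_0^\infty e^{-2\lambda y}\,\pr{\Hb^\lambda(x_k,t_k)\le\xi_k-y\ \ \forall k}dy=\frac1{2\lambda}\oint\det(I+F+2\lambda\,\sfp^\lambda\otimes\sq^\lambda)\,d\mu .
\end{equation}

\emph{The limit $\lambda\to0$.} By the rank one perturbation formula,
$$\frac{\det(I+F+2\lambda\,\sfp^\lambda\otimes\sq^\lambda)}{2\lambda}=\Big(1+\frac1{2\lambda}+\langle\sq^\lambda,\sfp^\lambda\rangle\Big)\det(I+F)-\det\big(I+F+(F\sfp^\lambda)\otimes\sq^\lambda\big).$$
The last kernel is $O(e^{-u})$ uniformly for $\lambda\le1$, so its determinant converges. The product of the two purely exponential terms contributes
$$\frac1{2\lambda}\sum_{k=1}^p\delta_k\,e^{2t_k\lambda^3/3-2\xi_k\lambda}$$
to $\langle\sq^\lambda,\sfp^\lambda\rangle$, and the remaining terms converge. Since $\sum_{k=1}^p\delta_k=\Theta_p-1=-1$, we get $\frac1{2\lambda}+\langle\sq^\lambda,\sfp^\lambda\rangle\to\mathcal R$. So the right side of \eqref{eq:shift} tends to $\mathcal I(\xi)$.

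On the left, $\Hb^\lambda$ increases to $\Hb$. The integrand is dominated by $\pr{\cL(0,0;x_1,t_1)\le\xi_1-y}$, which is integrable. Thus
$$\mathcal I(\xi)=\int_0^\infty\pr{\Hb(x_k,t_k)\le\xi_k-y\ \ \forall k}dy,$$
and differentiating from the right completes the proof.
\end{proof}

\subsection{The two-point distribution of the Airy sheet}
Let $x_1<x_2$, $x_3<x_4$, $t_1=t_2=0$ and $t_3=t_4=t>0$. Write $\cL_{ik}=\cL(x_i,0;x_k,t)$. Given $r,r',s\in\R$, set
$$(\xi_1,\xi_2,\xi_3,\xi_4)=(0,\ r-s,\ r,\ r-s+r').$$
Define $\Mb$ as in \S\ref{sec:two}, using the continuum kernels $U_{jk}$. Define $\cD$ by \eqref{eq:minor}, with integrals over $(\{1,2\}\times(-\infty,0])\cup(\{3,4\}\times[0,\infty))$ in place of sums. Put
$$\varrho(r,r',s)=-\cD\big((2,0);(2,0)\big)+\int_0^\infty\cD\big((2,-y),(4,y);(2,0),(4,0)\big)\,dy.$$

\begin{thm}\label{thm:4}
We have $\pr{\cL_{13}\le r,\ \cL_{24}\le r',\ \cL_{23}\in ds}=\varrho(r,r',s)\,ds$. In particular,
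$$\pr{\cL(x_1,0;x_3,t)\le r,\ \cL(x_2,0;x_4,t)\le r'}=\int_\R\varrho(r,r',s)\,ds.$$
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:two} under \eqref{eq:scaling}, after translating the first triple to the origin. Its hypotheses hold for large $T$.

Multiply the rescaled kernel by $e^{\lambda_ju-\lambda_kv}$, with $\lambda=(1,-1,-1,1)$. Apply Lemma \ref{lem:conv} with $d=0$ to the blocks $(1,2)$ and $(3,4)$, and with large $|d|$ to the others. The conjugated kernel is then at most $Ce^{-|u|-|v|}$ at all the arguments that occur.

By Hadamard's inequality, $\nu$ times the first minor converges. Likewise $\nu^2$ times the second minor converges, with a bound $Ce^{-y}$ in the rescaled variable $y$. So $\nu$ times the probability in Proposition \ref{prop:two} converges to $\varrho(r,r',s)$, boundedly for $s$ in compact sets.

Keep $h_3-h_1$ and $h_4-h_2$ fixed, and sum over the values of $h_3-h_2$ that correspond to $s\in[s_1,s_2]$. By \eqref{eq:DV}, and since the one-point laws have no atoms,
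$$\pr{\cL_{13}\le r,\ \cL_{24}\le r',\ s_1\le\cL_{23}\le s_2}=\int_{s_1}^{s_2}\varrho(r,r',s)\,ds.$$
Both assertions follow.
\end{proof}

\end{document}
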